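\documentclass[preprint,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{bm}
\newcommand{\Str}{\operatorname{Str}}

\begin{document}

\title{Integrable construction of a two-dimensional Hubbard-type model with Chern bands and an exact charge gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By threading a fermionic six-vertex $R$-operator through a square lattice, with spectral shifts that grow linearly across the rows, we construct a Hermitian two-dimensional Hamiltonian that commutes with a layer-to-layer transfer matrix. It contains anisotropic hopping, an on-site Hubbard repulsion, spin-orbit couplings and Chern--Simons flux attachment, and it is local up to exponentially small tails. We derive its Bethe equations and give its leading couplings in closed form. At rational flux the lower one-particle bands have total Chern number $\pm1$, so no periodic local number-conserving unitary decouples the model into chains. Finally, without any string hypothesis, we prove exact formulas for the ground-state energy per site and for the charge gap at half filling in the two-dimensional thermodynamic limit.
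\end{abstract}

\maketitle

\section{Introduction}

We study spin-$\frac12$ fermions on an $L_x\times L_y$ square lattice, periodic along $x$ and open along $y$, with $L\equiv L_x\ge3$. Each site has the four states $|0\rangle,|{\uparrow}\rangle,|{\downarrow}\rangle,|{\uparrow\downarrow}\rangle$. We merge row and spin into a sub-row index, $s=2y-1$ for $(y,\uparrow)$ and $s=2y$ for $(y,\downarrow)$. There are $m=2L_y$ sub-rows and $M=mL$ canonical fermion modes $j=(x,s)$. We write
\begin{equation}
n_j=c_j^\dagger c_j,\qquad \bar n_j=n_j-\tfrac12,\qquad \Delta_{jk}=c_j^\dagger c_k+c_k^\dagger c_j,\qquad \hat N=\sum_jn_j .
\end{equation}
Our building block is the fermionic six-vertex operator \cite{USW}
\begin{equation}\label{R}
\begin{gathered}
R_{jk}(u)=1-n_j-n_k+\beta(u)(n_j-n_k)^2+\alpha(u)\Delta_{jk},\\
\alpha(u)=\frac{i\sin\gamma}{\sinh(u+i\gamma)},\qquad \beta(u)=\frac{\sinh u}{\sinh(u+i\gamma)},\qquad 0<\gamma\le\frac\pi2 .
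\end{gathered}
\end{equation}

Tao and Liu \cite{TL} proposed a model on this Hilbert space with hopping in both directions, a Hubbard term, a commuting layer transfer matrix and a Bethe solution. Their argument does not establish these properties. Their monodromy visits every site twice, so the local RLL relation does not imply the global RTT relation. Their regularity condition equates a diagonal operator with a permutation. Their Hamiltonian comes from separate row and column transfer matrices and is not shown to commute with the layer transfer matrix. The obstacle is real: Futami proved that the standard square-lattice Hubbard model has no nontrivial local conserved quantities \cite{Futami}. We adopt the goal of Ref.~\cite{TL} but use none of its results.

Other solvable models in two dimensions reduce to free fermions in static backgrounds \cite{CLN}, give access only to special states \cite{KM}, or have interactions of global range \cite{global}. The closest work is that of Popkov and Zvyagin \cite{PZ} and of Frahm and R\"odenbeck \cite{FR}. They couple a fixed number of spin chains by shifting spectral parameters, in general with interactions across the whole width. Our transfer matrix and Bethe equations are of this known type. Alternating shifts are known to generate a mass \cite{DdV}, and coupled wires are known to produce chiral phases \cite{KML}, including arrays of integrable ladders treated by field theory \cite{LT}.

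Here we show that hyperbolic weights with linearly growing shifts give a model that stays both local and exactly solvable as the number of rows tends to infinity. The long-range part of the coupling turns out to be exactly lattice flux attachment in the sense of Fradkin \cite{Fradkin}. Beyond the properties sought in Ref.~\cite{TL}, we obtain a topological obstruction to decoupling, the ground-state energy and the charge gap. The last two are the quantities that Lieb and Wu computed for the Hubbard chain \cite{LW}. We know of no earlier interacting two-dimensional Bethe-ansatz Hamiltonian with these properties.

The model is not the standard Hubbard model. Its fermions carry flux, its couplings have exponential tails and are fixed by three parameters, and spin is not conserved, so the Bethe ansatz has a single level.

Section~\ref{s2} collects the properties of the $R$-operator. Section~\ref{s3} builds the transfer matrix and its charges, and Section~\ref{s4} gives the Bethe relations. Section~\ref{s5} presents the Hamiltonian and the main results, which are proved in the appendices.

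\section{Global $R$-operator}\label{s2}

Let $P_{jk}=R_{jk}(0)$ be the graded permutation and put $\check R=PR$. For neighboring modes, the Jordan--Wigner image of $\check R$ is the ordinary six-vertex matrix in braid form. Hence
\begin{equation}\label{YBE}
R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v).
\end{equation}
On the one-particle states $R=\beta+\alpha\Delta$. For real $u$ this gives $R(u)^\dagger=R(u)^{-1}=R(-u)$ and
\begin{equation}\label{hh}
\begin{gathered}
\mathsf h_{jk}(u):=i\sin\gamma\,R_{jk}^{-1}\partial_uR_{jk}
=\tilde w(u)\Delta_{jk}+2\cos\gamma\,w(u)\bigl(\bar n_j\bar n_k-\tfrac14\bigr),\\
w(u)=|\alpha|^2=\frac{\sin^2\gamma}{\sinh^2u+\sin^2\gamma},\qquad \tilde w(u)=\operatorname{Re}\alpha=w(u)\cosh u .
\end{gathered}
\end{equation}
The property that makes a two-dimensional limit possible is that $R$ becomes diagonal exponentially fast. With $\theta=\pi-2\gamma$,
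\begin{equation}\label{asym}
R_{jk}(u)=D_{jk}^{\mp1}+O(e^{-|u|})\quad(u\to\pm\infty),\qquad
D_{jk}=e^{i[\gamma(n_j+n_k)+\theta n_jn_k]} .
\end{equation}
We therefore fix $0<b<a$ and give the modes of sub-row $s$ the shift
\begin{equation}\label{xi}
\xi_{2y-1}=ya,\qquad \xi_{2y}=ya+b .
\end{equation}
Distant rows then couple only through $D$. Since only differences of shifts enter, all bulk rows are equivalent.

\section{Column-Ordered Monodromy and Layer-to-Layer Transfer Matrix}\label{s3}

Order the modes column by column, $(1,1),\dots,(1,m),(2,1),\dots,(L,m)$, and write $\xi_j=\xi_s$ for $j=(x,s)$. An auxiliary mode $0$ visits each of them once:
\begin{equation}
\Gamma(u)=R_{0M}(u-\xi_M)\cdots R_{01}(u-\xi_1),\qquad \tau(u)=\Str_0\Gamma(u).
\end{equation}
We have $\Gamma=P_{0M}\cdots P_{01}\,\check R_{M-1,M}\cdots\check R_{01}$, and the graded cyclic permutation differs from the ungraded one by $(-1)^{n_0\hat N}$. In the $N$-particle sector, therefore,
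\begin{equation}\label{tauAD}
\tau(u)=\mathsf A(u)+\kappa\,\mathsf D(u),\qquad \kappa=(-1)^{N-1},
\end{equation}
where $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ are the entries of the ordinary six-vertex monodromy with weights $(1,\beta,\alpha)$. The RTT relation \cite{KBI} gives $[\tau(u),\tau(v)]=0$.

Appendix~\ref{A} shows that every $\tau(\xi_s)$ is unitary, and that its logarithmic derivative is a sum of Hermitian densities,
\begin{equation}\label{Hs}
H_s:=i\sin\gamma\,\tau(\xi_s)^{-1}\tau'(\xi_s)=\sum_{x=1}^Lh_{x,s}.
\end{equation}
To write these densities, define for $j=(x,s)$ the two half-column operators
\begin{equation}
\begin{aligned}
W^+_{x,s}(z)&=R_{j,(x,m)}(z+\xi_s-\xi_m)\cdots R_{j,(x,s+1)}(z+\xi_s-\xi_{s+1}),\\
W^-_{x,s}(z)&=R_{j,(x,s-1)}(z+\xi_s-\xi_{s-1})\cdots R_{j,(x,1)}(z+\xi_s-\xi_1).
\end{aligned}
\end{equation}
With $W^+=W^+_{x,s}$, $W^-=W^-_{x+1,s}$ and $\mathcal V=(W^+)^{-1}W^-$, all at $z=0$,
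\begin{equation}\label{dens}
h_{x,s}=\mathcal V\,\mathsf h_{(x,s),(x+1,s)}(0)\,\mathcal V^{-1}
+i\sin\gamma\bigl[(W^+)^{-1}\partial_zW^++\partial_zW^-(W^-)^{-1}\bigr].
\end{equation}
The $H_s$ commute with each other and with $\tau(u)$. Flipping all occupation numbers exchanges $\mathsf A$ and $\mathsf D$. Since $M$ is even, the $H_s$ have the same joint spectrum in the sectors $N$ and $M-N$.

\section{Algebraic Structure and Bethe Relations}\label{s4}

Let $\phi(u)=\prod_{j=1}^M\sinh(u-\xi_j)$. For real $v$, the local factors of $\phi(v+\frac{i\gamma}2)\Gamma(v-\frac{i\gamma}2)$ have weights $\sinh(v-\xi_j\pm\frac{i\gamma}2)$ and $i\sin\gamma$. Taking adjoints of their entries amounts to conjugating the auxiliary space by $\sigma^y$, which exchanges $\mathsf A$ and $\mathsf D$. So $\kappa^{-1/2}\phi(v+\frac{i\gamma}2)\tau(v-\frac{i\gamma}2)$ is Hermitian, and the $\tau(u)$ have a joint orthonormal eigenbasis. For every eigenvalue $\Lambda(u)$, the function
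\begin{equation}\label{T}
T(v)=\kappa^{-1/2}\phi\bigl(v+\tfrac{i\gamma}2\bigr)\Lambda\bigl(v-\tfrac{i\gamma}2\bigr)
\end{equation}
is real on the real axis. It lies in $\mathcal P_M$, where $\mathcal P_n=\operatorname{span}\{e^{(n-2k)v}:0\le k\le n\}$.

By the algebraic Bethe ansatz \cite{KBI}, a nonzero vector $\prod_{j=1}^N\mathsf B(\lambda_j-\frac{i\gamma}2)|0\rangle$ with distinct roots is an eigenvector if
\begin{equation}\label{BAE}
\prod_{s=1}^m\left[\frac{\sinh(\lambda_j-\xi_s-\frac{i\gamma}2)}{\sinh(\lambda_j-\xi_s+\frac{i\gamma}2)}\right]^L
=\kappa\prod_{k\ne j}\frac{\sinh(\lambda_j-\lambda_k-i\gamma)}{\sinh(\lambda_j-\lambda_k+i\gamma)} .
\end{equation}
With $Q(v)=\prod_j\sinh(v-\lambda_j)$, its eigenvalue is given by Baxter's equation
\begin{equation}\label{TQ}
T(v)Q(v)=\kappa^{-1/2}\phi\bigl(v+\tfrac{i\gamma}2\bigr)Q(v-i\gamma)+\kappa^{1/2}\phi\bigl(v-\tfrac{i\gamma}2\bigr)Q(v+i\gamma).
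\end{equation}
Appendix~\ref{B} proves two further facts. First, \emph{every} eigenvalue in the $N$-particle sector satisfies \eqref{TQ} with a nonzero $Q\in\mathcal P_N$ that is real on the real axis. Second, distinct real solutions of \eqref{BAE} with $2N<M$ always give a nonzero vector.

We introduce the kernels and their transforms $\hat g(\omega)=\int g(x)e^{-i\omega x}dx$,
\begin{equation}
\begin{aligned}
K_n(x)&=\frac1\pi\frac{\sin n\gamma}{\cosh2x-\cos n\gamma},&\hat K_n(\omega)&=\frac{\sinh[(\pi-n\gamma)\omega/2]}{\sinh(\pi\omega/2)},\\
S(x)&=\frac1{2\gamma\cosh(\pi x/\gamma)},&\hat S(\omega)&=\frac1{2\cosh(\gamma\omega/2)}=\frac{\hat K_1}{1+\hat K_2},
\end{aligned}
\end{equation}
and put $p_n(x)=\int_0^xK_n$. For real roots, \eqref{BAE} is equivalent to
\begin{equation}\label{Z}
Z(\lambda_j)\in\mathbb Z,\qquad Z(\lambda)=L\sum_sp_1(\lambda-\xi_s)-\sum_kp_2(\lambda-\lambda_k).
\end{equation}
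The second term of \eqref{TQ} vanishes to order $L$ at $v=\xi_s+\frac{i\gamma}2$. The eigenvalue of $H_s$ on a Bethe vector is therefore
\begin{equation}\label{Es}
E_s=-2\pi\sin\gamma\sum_jK_1(\lambda_j-\xi_s).
\end{equation}

\section{Hamiltonian of the lattice model}\label{s5}

We define $H=\sum_{s=1}^mH_s$. It is Hermitian and commutes with $\hat N$, with every $H_s$ and with $\tau(u)$. In terms of sites $r$ and spins $\sigma$, Appendix~\ref{C} gives
\begin{equation}\label{H}
\begin{aligned}
H={}&\sum_{r,\sigma}\Bigl[t_x\bigl(e^{i\mathcal A_{r\sigma}}c^\dagger_{r\sigma}c_{r+\hat x,\sigma}+\text{h.c.}\bigr)+V_x\,\bar n_{r\sigma}\bar n_{r+\hat x,\sigma}\Bigr]\\
&+\sum_r\Bigl[t_y\bigl(c^\dagger_{r\downarrow}c_{r+\hat y,\uparrow}+\text{h.c.}\bigr)+V_y\,\bar n_{r\downarrow}\bar n_{r+\hat y,\uparrow}\Bigr]\\
&+\sum_r\Bigl[t_0\bigl(c^\dagger_{r\uparrow}c_{r\downarrow}+\text{h.c.}\bigr)+U\,\bar n_{r\uparrow}\bar n_{r\downarrow}\Bigr]+H_{\rm ext}.
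\end{aligned}
\end{equation}
Here $\mathcal A_{r\sigma}$ is a density-dependent Peierls phase. The term $H_{\rm ext}$ is the rest of \eqref{dens}. It consists of further hopping and density couplings within one column or two adjacent columns, and it is trace-orthogonal to every displayed term.

The coefficients converge exponentially away from the edges. With $\xi$ running over $\Xi=a\mathbb Z\cup(a\mathbb Z+b)$, their bulk values are
\begin{equation}\label{coef}
\begin{aligned}
t_x&=\prod_{\xi\ne0}\sqrt{1-w(\xi)},&V_x&=2\cos\gamma\;t_x^2,\\
t_y&=\sum_\xi\tilde w(\xi-b)\tilde w(\xi-a),&V_y&=2\cos\gamma\sum_\xi w(\xi-b)w(\xi-a),\\
t_0&=\sum_\xi\tilde w(\xi)\tilde w(\xi-b),&U&=2\cos\gamma\sum_\xi w(\xi)w(\xi-b).
\end{aligned}
\end{equation}
All six are strictly positive for $\gamma<\pi/2$.

\emph{Locality} (Appendix~\ref{D}). Consider the flux-attached hopping operator
\begin{equation}\label{X}
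X_{x,s}=e^{i\Phi_{x,s}}c^\dagger_{x,s}c_{x+1,s},\qquad
\Phi_{x,s}=\sum_{l<s}(\gamma+\theta n_{x+1,l})-\sum_{l>s}(\gamma+\theta n_{x,l}).
\end{equation}
It describes a flux $\Phi_{x,s+1}-\Phi_{x,s}=\pi+\theta(\bar n_{x,s+1}+\bar n_{x+1,s})$ through each plaquette of modes. For every $\ell$ there is an operator $h^{[\ell]}_{x,s}$ with
\begin{equation}\label{loc}
\|h_{x,s}-h^{[\ell]}_{x,s}\|\le Ce^{-a\ell/2},
\end{equation}
where $C$ is independent of $L_x$ and $L_y$. It is built from $X_{x,s}$, $X^\dagger_{x,s}$ and number-conserving operators on the segments $\{x\}\times[s,s+\ell]$ and $\{x+1\}\times[s-\ell,s]$. Two such operators commute exactly when built on disjoint sets of modes, so the string in \eqref{X} is invisible to all distant terms.

For rational $\gamma/\pi$ the string can be removed. Then $H$ is unitarily equivalent to a Hamiltonian of fermions and finite-dimensional link variables, exponentially local in the ordinary sense, on a subspace fixed by local constraints.

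\emph{Chern number} (Appendix~\ref{E}). On the infinite lattice the one-particle spectrum has a gap around zero. For rational $\gamma/\pi$, the bands below this gap have total Chern number \cite{TKNN} equal to $\pm1$.

A periodic array of decoupled chains or strips has a Bloch Hamiltonian independent of the transverse momentum, so its Chern numbers vanish. A periodic number-conserving unitary with summable one-particle matrix elements does not change them. Hence no such unitary decouples $H$. The criterion $[H^{(x)},H^{(y)}]\ne0$ used in Ref.~\cite{TL} does not exclude a decoupling of this kind.

\emph{Ground-state energy and charge gap} (Appendices~\ref{F} and~\ref{G}). With $\omega_l=2\pi l/a$, define
\begin{align}
e_0&=-\frac{4\pi\sin\gamma}{a}\sum_{l\in\mathbb Z}
\frac{\sinh[(\pi-\gamma)\omega_l/2]\,\cos^2(b\omega_l/2)}{\sinh(\pi\omega_l/2)\cosh(\gamma\omega_l/2)},\label{e0}\\
\mu_c&=\frac{2(\pi-\gamma)\sin\gamma}{\gamma}\,\min_{\zeta\in\mathbb R}\sum_{\xi\in\Xi}\frac1{\cosh[\pi(\zeta-\xi)/\gamma]}>0,\label{muc}
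\end{align}
where the term $l=0$ is understood as a limit. Let $\mathcal E(\mu)$ be the lowest eigenvalue of $H-\mu(\hat N-L_xL_y)$ on the whole Fock space, divided by $L_xL_y$. For all $0<\gamma\le\pi/2$ and $0<b<a$, taking first $L_x\to\infty$ and then $L_y\to\infty$,
\begin{equation}\label{main}
\begin{aligned}
\liminf\mathcal E(\mu)=\limsup\mathcal E(\mu)&=e_0&&\text{if }|\mu|\le\mu_c,\\
\limsup\mathcal E(\mu)&<e_0&&\text{if }|\mu|>\mu_c .
\end{aligned}
\end{equation}
Thus $e_0$ is the ground-state energy per site, and the half-filled system is incompressible with charge gap exactly $2\mu_c$. The states at the threshold are formed from Bethe holes, each of which removes the charge
\begin{equation}
e^*=\frac{\pi}{2(\pi-\gamma)} .
\end{equation}

Two limits serve as checks. At $\gamma=\pi/2$ we have $U=\theta=0$ and $e^*=1$, and $H$ is a free Chern insulator. For $b,a-b\to\infty$ the gap closes and the sub-rows become independent XXZ chains. Taking both limits gives $e_0=-4/\pi$, the energy of two half-filled tight-binding chains.

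Equation \eqref{main} concerns the thermodynamic charge gap. We make no claim about the neutral spectral gap or the many-body Hall conductance. We also note that each $H_s$ is conserved, so energy is not transported across the rows.

In summary, we have (i) constructed the interacting, exponentially local two-dimensional Hamiltonian \eqref{H}, which commutes with a layer transfer matrix whose eigenvalues all obey \eqref{TQ}; (ii) shown through its Chern number that it is not a disguised array of chains; and (iii) proved the exact energy \eqref{e0} and charge gap \eqref{muc}.

\appendix

\section{Expansion of the transfer matrix at a regular point}\label{A}

Fix $s$, and put $j_x=(x,s)$ and $u=\xi_s+z$. With cyclic indices and later modes standing to the left, define
\begin{equation}
\mathcal G_x(z)=\check R_{j_xj_{x+1}}(z)\prod_{j_x<k<j_{x+1}}R_{j_xk}(u-\xi_k),\qquad
\epsilon_x(z)=\mathcal G_x(0)^{-1}\mathcal G_x(z)-1 .
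\end{equation}
The operator $\mathcal G_x(z)$ is unitary for real $z$, and $\mathcal G_x(0)$ does not act on $j_{x+1}$. Let $\mathcal G_{0x}$ be $\mathcal G_x$ with $j_x$ replaced by the auxiliary mode. The supertrace is cyclic for factors acting on different physical modes, so $\tau=\Str_0\prod_xP_{0j_{x+1}}\mathcal G_{0x}(z)$.

Insert $\mathcal G=\mathcal G(0)+\mathcal G(0)\epsilon$ and expand. Let $I\subset\mathbb Z_L$ be the set of blocks in which the second term is chosen. If some $x_0\notin I$, cyclicity lets us place $\mathcal G_{0x_0}(0)$ at the left end and $P_{0j_{x_0+1}}$ at the right end. Each block then stands immediately to the left of $P_{0j_x}$, and $\mathcal G_{0x}P_{0j_x}=P_{0j_x}\mathcal G_x$. The resulting operator commutes with all permutations further to its right. Likewise, $\epsilon_x$ commutes with every $\mathcal G_{x'}(0)$ to its right.

The term is therefore $\Pi\prod_x\mathcal G_x(0)\prod_{x\in I}\epsilon_x$, where $\Pi=\Str_0\prod_xP_{0j_x}$ is the cyclic shift of sub-row $s$. In particular $\tau(\xi_s)=\Pi\prod_x\mathcal G_x(0)$ is unitary, and for small $z$
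\begin{equation}\label{expand}
\tau(\xi_s)^{-1}\tau(\xi_s+z)=\sum_{I\subsetneq\mathbb Z_L}\prod_{x\in I}\epsilon_x(z)+O\bigl((C|z|)^L\bigr),
\end{equation}
with each product suitably ordered. This proves \eqref{Hs} with the Hermitian density $h_{x,s}=i\sin\gamma\,\epsilon_x'(0)$.

Let $\tilde W$ be $W^-=W^-_{x+1,s}$ with $j_{x+1}$ replaced by $j_x$, so that $\mathcal G_x=\check R\tilde WW^+$. Repeated use of \eqref{YBE} gives $\check R(z)\tilde W(z)W^-(0)=\tilde W(0)W^-(z)\check R(z)$. Hence
\begin{equation}
1+\epsilon_x(z)=W^+(0)^{-1}W^-(z)\check R(z)W^-(0)^{-1}W^+(z).
\end{equation}
Since $W^+$ and $W^-$ act on different columns, differentiation gives \eqref{dens}.

Finally set $z=-it/L$, with $t$ and $m$ fixed. Among the $n$-tuples of blocks, only $O(L^{n-1})$ contain equal or adjacent entries, and for all other tuples the factors commute. So the terms of \eqref{expand} with $|I|=n$ differ from $(z\sum_x\epsilon_x'(0))^n/n!$ by $O(1/L)$. Both expressions are bounded by $(Ct)^n/n!$. By dominated convergence,
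\begin{equation}\label{trotter}
\bigl\|\tau(\xi_s)^{-1}\tau(\xi_s-it/L)-e^{-tH_s/(L\sin\gamma)}\bigr\|\to0\qquad(L\to\infty).
\end{equation}

\section{Baxter equation and nonvanishing of Bethe vectors}\label{B}

Tarasov and Varchenko \cite{TV} proved that for generic $\gamma$, $\kappa$ and $\xi_1,\dots,\xi_M$, the Bethe vectors form a basis of each $N$-particle sector. At such parameters every eigenvalue obeys \eqref{TQ} with a nonzero $Q\in\mathcal P_N$.

Let these parameters tend to ours. Choose $u_0$ at which our distinct eigenvalues $\Lambda$ take distinct values. By continuity of the spectrum of $\tau(u_0)$, each $\Lambda(u_0)$ is a limit of generic eigenvalues. Along a subsequence, the normalized eigenvectors and the normalized $Q$ converge. The limit vector is a joint eigenvector, necessarily with eigenvalue $\Lambda$, and \eqref{TQ} passes to the limit. Since $T$ is real, $\overline{Q(\bar v)}$ solves the same equation. Either the real or the imaginary part of $Q$ is then a nonzero real solution.

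Now take distinct real solutions of \eqref{BAE} with $2N<M$. By Slavnov's formula \cite{Slavnov}, the pairing of the Bethe vector with $\langle0|\prod_k\mathsf C(u_k)$ equals $\det[\partial\Lambda(u_k)/\partial\lambda_j]$ times a factor that is not identically zero. Here $\Lambda$ is defined for arbitrary $\lambda_j$ by \eqref{T} and \eqref{TQ}.

If the vector vanished, we would have $\sum_jd_j\,\partial\Lambda/\partial\lambda_j\equiv0$ for some constants $d_j$, not all zero. Then $\tilde Q=\sum_jd_j\,\partial Q/\partial\lambda_j$ would solve \eqref{TQ} with the same $T$. The Wronskian $\mathcal W(v)=Q(v+\frac{i\gamma}2)\tilde Q(v-\frac{i\gamma}2)-Q(v-\frac{i\gamma}2)\tilde Q(v+\frac{i\gamma}2)$ would obey
\begin{equation}
\phi\bigl(v+\tfrac{i\gamma}2\bigr)\mathcal W\bigl(v-\tfrac{i\gamma}2\bigr)=\kappa\,\phi\bigl(v-\tfrac{i\gamma}2\bigr)\mathcal W\bigl(v+\tfrac{i\gamma}2\bigr).
\end{equation}
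So $\mathcal W\in\mathcal P_{2N}$ vanishes to order $L$ at each $\xi_s$. These are $M>2N$ zeros, hence $\mathcal W\equiv0$. Then $\tilde Q/Q=-\sum_jd_j\coth(v-\lambda_j)$ has period $i\gamma$. Its poles lie on $\mathbb R+i\pi\mathbb Z$, so it can have none. All $d_j$ vanish, a contradiction.

\section{Explicit expressions for the Hamiltonian parameters}\label{C}

Acting on the four two-mode states, one finds for real $u$
\begin{equation}\label{conj}
\begin{aligned}
R_{jk}^{-1}c_j^\dagger R_{jk}&=c_j^\dagger\,\mathcal B(u,n_k)+c_k^\dagger\bigl(\tilde w+2i\,\bar n_j\operatorname{Im}\alpha\bigr),
\qquad \mathcal B(u,n)=\bar\beta(1-n)-\beta n,\\
R_{jk}^{-1}\bar n_jR_{jk}&=(1-w)\bar n_j+w\,\bar n_k+(\text{hopping between $j$ and $k$}).
\end{aligned}
\end{equation}
Conjugation in the opposite direction replaces $u$ by $-u$. We expand $H$ in trace-orthogonal products of $1,c,c^\dagger,\bar n$. A component that is traceless on some mode stays so under conjugations that do not involve that mode.

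The first term of \eqref{dens} is a constant plus products of two traceless operators, one in each column. A particle can move from $(x+1,s)$ to $(x,s)$, with no other occupation changed, only through $h_{x,s}$. Indeed, $h_{x,l}$ involves sub-rows $\ge l$ of column $x$ and sub-rows $\le l$ of column $x+1$. Iterating \eqref{conj} gives the amplitude of this process,
\begin{equation}
t_xe^{i\mathcal A}=\prod_{l>s}\mathcal B(\xi_s-\xi_l,n_{x,l})\prod_{l<s}\overline{\mathcal B(\xi_l-\xi_s,n_{x+1,l})}.
\end{equation}
Since $|\mathcal B|^2=1-w$, this yields $t_x$. The second line of \eqref{conj} yields $V_x$ in the same way.

All nonconstant single-column terms come from the bracket in \eqref{dens}. Within a column,
\begin{equation}\label{col}
i\sin\gamma\,(W^+_l)^{-1}\partial_zW^+_l=\sum_{k>l}Y_{lk}^{-1}\,\mathsf h_{lk}(\xi_l-\xi_k)\,Y_{lk},\qquad Y_{lk}=R_{l,k-1}\cdots R_{l,l+1}.
\end{equation}
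Up to a constant, the $k$th term is traceless on mode $k$. A component supported on $\{s,s+1\}$ therefore requires $k=s+1$ and $l\le s$. For $l<s$ it is produced by the innermost conjugation, by $R_{l,s}$. By \eqref{hh} and \eqref{conj}, it equals
\begin{equation}
\tilde w(\xi_l-\xi_s)\tilde w(\xi_l-\xi_{s+1})\,\Delta_{s,s+1}+2\cos\gamma\,w(\xi_l-\xi_s)w(\xi_l-\xi_{s+1})\,\bar n_s\bar n_{s+1}.
\end{equation}
This also holds for $l=s$, because $w(0)=\tilde w(0)=1$. The operators $W^-_l$ give the same expression for $l\ge s+1$. Summing over $l$ proves \eqref{coef}.

\section{Proof of locality}\label{D}

Define $h^{[\ell]}_{x,s}$ from \eqref{dens} as follows. In \eqref{col} and its counterpart for $W^-$, drop the terms of range greater than $\ell$. In $\mathcal V$, replace every $R$ of range greater than $\ell$ by its limit \eqref{asym}. All factors are unitary, so the error is at most $C\sum_{|l-s|>\ell}e^{-|\xi_l-\xi_s|}$. This gives \eqref{loc}.

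After the replacement, $W^+$ and $W^-$ become $\mathcal D_+W^+_\ell$ and $W^-_\ell\mathcal D_-$. Here $\mathcal D_\pm$ is the product of $D^{\pm1}$ over the entire half column, and $W^\pm_\ell$ is a number-conserving unitary on a segment of length $\ell$. Conjugation by $\mathcal D_+^{-1}\mathcal D_-$ turns $c^\dagger_{x,s}c_{x+1,s}$ into $X_{x,s}$ and fixes the densities. So $h^{[\ell]}_{x,s}$ has the stated form.

A column segment that avoids the endpoints of $X_{x,s}$ lies either wholly inside or wholly outside its string. Number-conserving operators on the segment therefore commute with $X_{x,s}$. Two hops with disjoint endpoints commute if each changes the phase $\Phi$ of the other by the same amount. For $X_{x,s}$ and $X_{x,l}$, both changes are $-\theta$. For $X_{x,s}$ and $X_{x+1,l}$, both are $\theta$ if $l<s$, and both vanish if $l>s$. In all other cases both vanish. The same holds with adjoints, which proves the commutation claim.

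Now let $\theta\in2\pi\mathbb Z/N_0$. We realize the particles as charge--flux composites of a $\mathbb Z_{N_0}$ gauge theory, as in Ref.~\cite{Kitaev}. Place variables $E^h_{x,s},E^v_{x,s}\in\mathbb Z_{N_0}$ on the links leaving $(x,s)$ to the right and upward, with raising operators $\Sigma^h,\Sigma^v$ and with $E^v_{x,0}=0$. Impose Gauss's law
\begin{equation}
E^v_{x,s}-E^v_{x,s-1}+E^h_{x,s}-E^h_{x-1,s}=n_{x,s}.
\end{equation}
Its solutions are labeled by $n$ and by $g_{x,s}=\sum_{l\le s}E^h_{x,l}$, with $E^v_{x,s}=\sum_{l\le s}n_{x,l}-g_{x,s}+g_{x-1,s}$. Define the isometry
\begin{equation}
\mathcal I|n\rangle\propto\sum_ge^{i\chi(n,g)}|n,g\rangle,\qquad \chi=\theta\sum_{x,s}n_{x,s}\,g_{x,s-1}.
\end{equation}
Its range is fixed by Gauss's law and by one more local constraint: the plaquette move $g_{x,s}\to g_{x,s}+1$ acts as $e^{-i\theta n_{x,s+1}}$, with $n_{x,m+1}=0$.

A hop from $(x+1,s)$ to $(x,s)$ that raises $E^h_{x,s}$ changes $\chi$ by $\theta(E^v_{x+1,s-1}+\sum_{l>s}n_{x,l}-\sum_{l<s}n_{x+1,l})$. A hop from $(x,s)$ to $(x,s+1)$ changes it by $\theta E^h_{x,s}$. Hence $\mathcal I$ intertwines $X_{x,s}$ and $c^\dagger_{x,s+1}c_{x,s}$, respectively, with the strictly local operators
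\begin{equation}
e^{i\gamma(2s-m-1)}c^\dagger_{x,s}c_{x+1,s}\,\Sigma^h_{x,s}e^{i\theta E^v_{x+1,s-1}},\qquad
c^\dagger_{x,s+1}c_{x,s}\,(\Sigma^v_{x,s})^{-1}e^{i\theta E^h_{x,s}} .
\end{equation}
The link factors in the vertical hops are commuting unitaries. Inserting them into operators on a column segment is a gauge transformation, so it preserves norms. The estimates leading to \eqref{loc} thus hold unchanged on the enlarged Hilbert space.

\section{One-particle bands and Chern number}\label{E}

Write $\alpha_l,\beta_l$ for the weights at $\lambda-\xi_l-\frac{i\gamma}2$. The one-particle Bethe vector has amplitudes proportional to
\begin{equation}
e^{ik(\lambda)x}\varphi_\lambda(s),\qquad \varphi_\lambda(s)=\alpha_s\prod_{l<s}\beta_l,\qquad e^{ik(\lambda)}=\prod_{l}\beta_l .
\end{equation}
Let $\lambda$ run along $\mathbb R$ and return along $\mathbb R+\frac{i\pi}2$. Each $\beta_l$ has unit modulus, and its phase increases strictly, by $2(\pi-\gamma)$ on the first line and by $2\gamma$ on the second. Each momentum thus has exactly $m$ roots, where normalized limits are taken at $\lambda=\pm\infty$. Their values of $\Lambda(\xi_1)$ are distinct, so the corresponding $\varphi_\lambda$ form an orthogonal basis.

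Now send both edges to infinity symmetrically. By \eqref{asym}, $e^{ik(\lambda)}$ converges exponentially, and so does $\varphi_\lambda$ after a constant phase is removed. The vector $\varphi_\lambda$ is exponentially localized near $\xi_s=\operatorname{Re}\lambda$. At fixed $k$, the number of roots per unit length of $\operatorname{Re}\lambda$ is bounded, and so is the number beyond either edge. Orthogonality and completeness therefore survive the limit by dominated convergence.

By \eqref{Es}, the energy is $-\sum_{\xi\in\Xi}2\sin^2\gamma/[\cosh2(\lambda-\xi)-\cos\gamma]$. It is periodic in $\lambda$, strictly negative on the first line and strictly positive on the second. This proves the gap. On the first line, $k(\lambda)$ is an increasing bijection of $\mathbb R$, and
\begin{equation}
k(\lambda+a)=k(\lambda)+4(\pi-\gamma),\qquad \varphi_{\lambda+a}(s+2)=e^{-2i\gamma}\varphi_\lambda(s).
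\end{equation}
At momentum $k$, the negative-energy subspace is spanned by the $\varphi_{\lambda_n(k)}$, $n\in\mathbb Z$, where $\lambda_n(k)$ solves $k(\lambda)=k+2\pi n$.

For rational $\gamma/\pi$, choose $p$ such that $q=2p(1-\gamma/\pi)$ is an integer. The translation $\mathcal T$ by $p$ rows maps $\varphi_{\lambda_n}$ to $\pm\varphi_{\lambda_{n+q}}$. So the Bloch vectors
\begin{equation}
\Psi_n(k,k_y)=\sum_{l\in\mathbb Z}e^{-ilk_y}\mathcal T^l\varphi_{\lambda_n(k)},\qquad n=0,\dots,q-1,
\end{equation}
form a continuous frame of the lower bands that is periodic in $k_y$. Under $k\to k+2\pi$ we have $\Psi_n\to\Psi_{n+1}$, with $\Psi_q=\pm e^{ik_y}\Psi_0$. The transition matrix has determinant $\pm e^{ik_y}$, which winds once. The Chern number is therefore $\pm1$.

\section{Proof of the lower bound on the energy}\label{F}

Put
\begin{equation}
f=-2\pi\sin\gamma\;K_1*S,\qquad \mathcal F_m=\sum_{s,l=1}^mf(\xi_s-\xi_l),\qquad
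\varepsilon_m(\zeta)=2\pi\sin\gamma\sum_{s=1}^mS(\zeta-\xi_s).
\end{equation}
Poisson summation gives $\mathcal F_m/L_y\to e_0$. Let $\varepsilon\ge\varepsilon_m$ be the last sum extended over $\Xi$, so that $\min\varepsilon=e^*\mu_c$. Consider any joint eigenstate, with $N\le M/2$ and energy $E$, and let $\mathcal Z$ be the set of real zeros of its function $T$. We show that each zero costs energy, that missing particles force zeros, and that few zeros lie near the edges.

\emph{Step 1: the cost of a zero.} The bound below is a one-sided form of the inversion-relation method \cite{Baxter}. For real $x$, $\Gamma(x)$ is unitary, so $|\Lambda(x)|\le2$. The reality of $T$ then gives
\begin{equation}
\log|\Lambda(x-i\gamma)|\le\log2+\sum_{j=1}^M\Omega(x-\xi_j),\qquad \Omega(x)=\log\left|\frac{\sinh(x+i\gamma)}{\sinh x}\right| .
\end{equation}
From $\partial_\gamma\Omega=\pi K_2$ we obtain $\hat\Omega=2\pi\hat K_1\sinh(\gamma\omega/2)/\omega$. Let $\psi(x,\delta)$ be the Poisson integral in $0<\delta<\gamma$ with boundary values $0$ and $\Omega$. Then $\hat\psi=\hat\Omega\sinh(\omega\delta)/\sinh(\omega\gamma)$, so
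\begin{equation}
\psi(x,\delta)=2\pi\delta\,(K_1*S)(x)+O(\delta^2)
\end{equation}
uniformly in $x$.

Each $\zeta\in\mathcal Z$ gives a zero of $\Lambda$ at $\zeta-\frac{i\gamma}2$. We divide it out by $B_\zeta(u)=\tanh[\frac\pi{2\gamma}(u-\zeta+\frac{i\gamma}2)]$, which has unit modulus on both edges of the strip $-\gamma\le\operatorname{Im}u\le0$. The quotient is analytic inside the strip and bounded at infinity, and its only singularities are poles on the lower edge. Its logarithmic modulus is thus majorized by the Poisson integral of its boundary values:
\begin{equation}\label{poisson}
\log|\Lambda(x-i\delta)|\le\log2+\sum_j\psi(x-\xi_j,\delta)+\sum_{\zeta\in\mathcal Z}\log|B_\zeta(x-i\delta)| .
\end{equation}
Also $\log|B_\zeta(x-i\delta)|=-2\pi\delta S(x-\zeta)+O(\delta^2)$ uniformly, and $|\mathcal Z|\le M$.

Take $x=\xi_s$ and $\delta=t/L$. Since $|E_s|\le CL$, \eqref{trotter} shows that the left side of \eqref{poisson} is $-tE_s/(L\sin\gamma)+o(1)$, uniformly over eigenstates. Therefore
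\begin{equation}
E_s\ge L\sum_lf(\xi_s-\xi_l)+2\pi\sin\gamma\sum_{\zeta\in\mathcal Z}S(\xi_s-\zeta)-\frac{L\sin\gamma\log2}{t}-o(L).
\end{equation}
As $t$ is arbitrary, summing over $s$ gives, uniformly over eigenstates at fixed $m$,
\begin{equation}\label{lower}
E\ge L\mathcal F_m+\sum_{\zeta\in\mathcal Z}\varepsilon_m(\zeta)-o(L).
\end{equation}

\emph{Step 2: the number of zeros.} Take the real solution $Q$ from Appendix~\ref{B}. Up to an exponential factor, it is a product of at most $N$ factors $\sinh(v-\lambda_j)$. On the real axis, \eqref{TQ} reads
\begin{equation}
TQ=2\operatorname{Re}\bigl[\kappa^{-1/2}\phi(v+\tfrac{i\gamma}2)Q(v-i\gamma)\bigr].
\end{equation}
Any factor in the bracket that vanishes on the axis is real, and we pull it out. As $v$ runs over $\mathbb R$, the argument of $\phi(v+\frac{i\gamma}2)$ decreases by $M(\pi-\gamma)$. Each of the $N_r$ real roots increases the argument of the bracket by $\pi-2\gamma$. Each other root changes it by at most $\pi$.

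So $TQ$ has at least $M(1-\gamma/\pi)-N_r(1-2\gamma/\pi)-(N-N_r)-1$ distinct real zeros. At most $N_r$ of them are zeros of $Q$. Since $1\le2-2\gamma/\pi$,
\begin{equation}\label{count}
|\mathcal Z|\ge(M-2N)\Bigl(1-\frac\gamma\pi\Bigr)-1=\frac{L_xL_y-N}{e^*}-1 .
\end{equation}

\emph{Step 3: zeros near the edges.} Put $y_j=e^{\xi_j-u}$. The function $\tilde\Lambda=\Lambda\prod_j(1-e^{-2i\gamma}y_j^2)$ is a polynomial in $\eta=e^{2(\xi_m-u)}$. From \eqref{R},
\begin{equation}
\|(1-e^{-2i\gamma}y_j^2)R_{0j}(u-\xi_j)\|\le(1+|y_j|)^2 .
\end{equation}
The $|y_j|$ decrease geometrically with the distance of the sub-row from the upper edge. Hence $\log|\tilde\Lambda|\le CL$ on any fixed disk in $\eta$, with $C$ independent of $m$.

At $\eta=1$ we have $|\Lambda|=1$ and $|1-e^{-2i\gamma}y_j^2|\ge\max(\sin\gamma,1-y_j^2)$, so $\log|\tilde\Lambda|\ge-CL$. By Jensen's formula centered at $\eta=1$, at most $C_dL$ zeros satisfy $\zeta>\xi_m-d$, with $C_d$ independent of $m$. The same argument applies to $\zeta<\xi_1+d$.

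\emph{Conclusion.} On $[\xi_1+d,\xi_m-d]$ we have $\varepsilon_m\ge e^*\mu_c-Ce^{-\pi d/\gamma}$. Combining the three steps with the symmetry $N\leftrightarrow M-N$, we find for every eigenstate and all large $d$
\begin{equation}\label{final}
E\ge L\mathcal F_m+\mu_c|N-L_xL_y|-Ce^{-\pi d/\gamma}L_xL_y-C_d'L_x-o(L_x).
\end{equation}
Divide by $L_xL_y$ and let $L_x$, $L_y$ and $d$ tend to infinity, in this order. This gives $\liminf\mathcal E(\mu)\ge e_0$ for $|\mu|\le\mu_c$.

\section{Bethe states attaining the bound}\label{G}

We use the counting-function approach of Yang and Yang \cite{YY}; see Refs.~\cite{Koz,DC} for rigorous treatments of the homogeneous chain. Let $\rho_0=\sum_sS(\cdot-\xi_s)$. Choose a continuous, compactly supported hole density with $0\le\rho_h<\rho_0$. The equation $\rho+\rho_h+K_2*\rho=\sum_sK_1(\cdot-\xi_s)$ has the solution
\begin{equation}
\rho=\rho_0-\rho_h+J*\rho_h,\qquad
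\hat J=\frac{\hat K_2}{1+\hat K_2}=\frac{\sinh[(\pi-2\gamma)\omega/2]}{\sinh[(\pi-\gamma)\omega/2]}\,\hat S .
\end{equation}
Both factors of $\hat J$ are transforms of nonnegative functions, so $\rho>0$. Its mass is $\nu=L_y-e^*\int\rho_h$.

Let $F'=\rho$ with $F(\pm\infty)=\pm\nu/2$, and define
\begin{equation}
Z_*=L\Bigl[\sum_sp_1(\cdot-\xi_s)-K_2*F\Bigr],\qquad Z_*'=L(\rho+\rho_h)\ge LF'>0 .
\end{equation}
Put $C_0=\pi/\gamma$. For large $L$, choose $N$ with $C_0\le(L\nu-N)/2\le C_0+\frac12$. Define $\lambda_j^0$ by $LF(\lambda_j^0)=j-(N+1)/2$, and set $I_j=\lfloor Z_*(\lambda_j^0)\rfloor$. These integers are distinct, because consecutive values $Z_*(\lambda^0_j)$ differ by at least one.

The conditions $|Z_*(\lambda_j)-Z_*(\lambda_j^0)|\le C_0$ define a compact box in $\mathbb R^N$. In this box $|LF(\lambda_j)-LF(\lambda_j^0)|\le C_0$. Hence $\mathcal N(\lambda)=\#\{j:\lambda_j<\lambda\}-N/2$ satisfies
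\begin{equation}\label{cond}
\|\mathcal N-LF\|_\infty\le C_0+\tfrac12 .
\end{equation}
The function $Z$ of \eqref{Z} obeys $Z-Z_*=K_2*(LF-\mathcal N)$, and $\|K_2\|_1=1-2\gamma/\pi$. Define a continuous map $\lambda\mapsto\lambda'$ by $Z_*(\lambda_j')=I_j-(Z-Z_*)(\lambda_j)$. It sends the box into itself, because
\begin{equation}
1+\Bigl(1-\frac{2\gamma}\pi\Bigr)\Bigl(C_0+\frac12\Bigr)\le C_0 .
\end{equation}
By Brouwer's theorem it has a fixed point, at which $Z(\lambda_j)=I_j$. The roots are real and distinct, and $2N<M$. By Appendix~\ref{B} they define an eigenvector.

Integrating \eqref{Es} by parts, and using \eqref{cond} and $K_1-J*K_1=S$, we obtain at fixed $m$
\begin{equation}\label{upper}
E=L\Bigl[\mathcal F_m+\int\varepsilon_m\rho_h\Bigr]+O(1),\qquad
N=L\Bigl[L_y-e^*\int\rho_h\Bigr]+O(1).
\end{equation}
The choice $\rho_h=0$ gives $\limsup\mathcal E(\mu)\le e_0$ for every $\mu$.

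If $\mu<-\mu_c$, there is an interval on which $\varepsilon+\mu e^*$ is bounded above by a negative constant. Place the same small bump of $\rho_h$ in each translate of this interval by $a\mathbb Z$ that lies in $[\xi_1,\xi_m]$. There $\rho_0$ has a positive lower bound independent of $m$, so the size of the bump can be kept fixed. Then $\int(\varepsilon_m+\mu e^*)\rho_h\le-cL_y$ for some $c>0$ and all large $L_y$, and \eqref{upper} gives $\limsup\mathcal E(\mu)<e_0$. The case $\mu>\mu_c$ follows from the symmetry $N\leftrightarrow M-N$. Together with \eqref{final}, this proves \eqref{main}.

\end{document}
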